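# Separations between infinite and perfect trees of random sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effectively closed class of positive measure contains infinitely many sequences, and even a perfect set. It has been an open problem whether an oracle that lists infinitely many elements of every such class also computes a perfect subset of every such class. Barmpalias and Zhang obtained a negative answer for reductions with computably bounded use.

We give a negative answer for all Turing reductions, in a strong form. Every closed set of positive measure contains the paths of a pruned tree of positive measure that computes no perfect tree of Martin-Löf random sequences. This completes the classification of five classes of oracles that arise from weakenings of König's lemma. We also construct a perfect tree of random sequences that computes no such tree with a computable rate of splitting.

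## 1 Introduction

A Martin-Löf random oracle computes a path through every computable tree of positive measure. Such a tree has many more paths than one, and Chong, Li, Wang and Yang [4] began to study how hard it is to compute a perfect set of them. The subject was developed by Barmpalias and Wang [1], by Greenberg, Miller and Nies [6], and by Hirschfeldt, Jockusch and Schupp [7]; see [9, 12] for related later work.

Five classes of oracles occur naturally here. Each consists of the oracles that compute, in every computable tree of positive measure, an object of the following kind:

- $\mathbf{Path}$: a path;
- $\mathbf{Inf}$: an infinite sequence of pairwise distinct paths;
- $\mathbf{Perf}$: a perfect subtree;
- $\mathbf{Pos}$: a pruned subtree (one without dead ends) of positive measure;
- $\mathbf{PosPerf}$: a perfect subtree of positive measure.

The classes $\mathbf{Inf}$, $\mathbf{Perf}$ and $\mathbf{PosPerf}$ correspond to the principles $\mathsf P^-$, $\mathsf P$ and $\mathsf P^+$ of [1]. Membership in $\mathbf{Pos}$ is the continuous covering property of [6]. Figure 1 shows the known relations.

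$$
\begin{array}{ccccc}
\mathbf{PosPerf}&\subsetneq&\mathbf{Perf}&&\\
\cap&&\cap&&\\
\mathbf{Pos}&\subsetneq&\mathbf{Inf}&\subsetneq&\mathbf{Path}
\end{array}
$$

*Fig. 1. Known inclusions. The vertical ones are read downwards.*

The inclusions are elementary. For instance, a pruned tree of positive measure has infinitely many splitting nodes $x$, and the leftmost paths through the nodes $x1$ are pairwise distinct. The horizontal inclusions are strict because Barmpalias and Wang [1] proved $\mathbf{Perf}\not\subseteq\mathbf{Pos}$ and $\mathbf{Path}\not\subseteq\mathbf{Inf}$.

Their results do not decide whether $\mathbf{Inf}=\mathbf{Perf}$. Barmpalias and Zhang [2] took up this problem. They built a tree of bounded randomness deficiency with infinitely many paths that computes no perfect tree of random sequences *with computably bounded oracle use*. To our knowledge, the problem has remained open for unrestricted reductions. They also showed that sparse perfect trees of random sequences can almost surely be transformed into more densely splitting ones.

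We prove that $\mathbf{Inf}\ne\mathbf{Perf}$. In fact, not even a pruned tree of positive measure need compute a perfect tree of random sequences (Theorem 9). It follows that no inclusions hold among the five classes beyond those implied by Figure 1 (Theorem 13). The same method gives a perfect tree that cannot be densified to any computable rate of splitting (Theorem 10). These are separations of oracles. We do not construct an $\omega$-model of $\mathsf P^-+\neg\mathsf P$, which would require iterating the construction.

The plan of the proof resembles a construction in the work of Bienvenu, Hölzl, Kräling and Merkle on non-monotonic betting [3, Section 4.2]. They treat partial strategies one at a time by a dichotomy: either a finite extension defeats the strategy, or the strategy is well behaved on an effectively closed class. In the second case, an averaged version of the strategy is absorbed at an arbitrarily small expense of capital.

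Here the opponents are Turing functionals, and the capital is the measure of the tree under construction. If a functional cannot be driven into producing a compressible node, we obtain an effectively closed class of trees on which it is safe. An averaging argument shows that keeping its output away from a set $U$ costs measure at most proportional to that of $U$. We then find a cheap node of the output and pay for cutting off all but finitely many paths above it.

Several ideas are borrowed. Forcing with trees of positive measure is used in [1, 6]. The waiting argument in Lemma 3 is of the kind used by Kučera and Slaman [8]. Making an optimum unique by a random linear perturbation is the idea of the isolation lemma [10]. The main combinatorial tool is an inequality of Talagrand [11].

**Notation.** We write $x\sqsubseteq y$ for the prefix relation, $[x]$ for the cylinder of a string $x$, and $\lambda$ for the uniform measure on $2^\omega$. A *level of height $m$* is a set $T$ of strings of length $m$, and $[T]$ is the union of their cylinders. For a finite tuple $\bar X$ of sequences, $\bar X\upharpoonright m$ is the level formed by their prefixes of length $m$.

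A *tree* is a set $Z$ of strings closed under prefixes. Its set of paths is $[Z]$ and its level of height $m$ is $Z^{(m)}$. Trees form an effectively compact space, on which $\lambda[Z]=\inf_m\lambda[Z^{(m)}]$ is upper semicontinuous. A nonempty tree $Z$ is

- *pruned* if every node lies on a path;
- *perfect* if every node has two incomparable extensions in $Z$;
- *thick* if $\lambda([Z]\cap[x])>0$ for every node $x$.

Thick trees are perfect, and perfect trees are pruned. If $F$ is closed and has positive measure, then $F^+=\{x:\lambda(F\cap[x])>0\}$ is a thick tree, $[F^+]\subseteq F$, and $\lambda[F^+]=\lambda(F)$.

For $c\ge1$, let $P_c=\{X:\forall n\ \mathrm K(X\upharpoonright n)\ge n-c\}$, where $\mathrm K$ is prefix-free complexity. These classes are effectively closed and have positive measure, and their union is the set of Martin-Löf random sequences. By the Kraft–Chaitin theorem, for each $c$ and each Martin-Löf test $(V_e)$, some $V_e$ is disjoint from $P_c$; see [5]. A tree is *pathwise-random* if all its paths are Martin-Löf random.

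For a Turing functional $\Phi$ and a tree $S$, let $\Phi^S$ be the set of strings on which $\Phi$ outputs $1$ with oracle $S$. For a level $T$ of height $m$, define $\Phi^T$ likewise, with the prefixes of members of $T$ as the oracle and with queries restricted to length at most $m$. If $S$ is pruned, then $\Phi^S$ is the increasing union of the sets $\Phi^{S^{(m)}}$.

## 2 Blocking trees

Our oracle will be a tree that contains finitely many prescribed paths $\bar X$, called *anchors*, and otherwise stays inside a tree $Z$. We first express that such a restriction keeps the output of a functional away from an open set.

**Definition 1.** A *setting* consists of a Turing functional $\Phi$, integers $c\ge1$ and $k\ge0$, a level $H$ of some height $N$, and a rational $s>0$. In a given setting, put $q_i=\lambda[H]-is$.

A level $T$ of height $m\ge N$ *fits* $(\bar X,Z,q)$ if
$$\bar X\upharpoonright m\ \subseteq\ T\ \subseteq\ Z\cup(\bar X\upharpoonright m)\qquad\text{and}\qquad\lambda[T]>q.$$
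For $\bar X\in(2^\omega)^k$, a tree $Z$ *blocks* an open set $U$ if there are no level $T$ fitting $(\bar X,Z,q_{30})$ and string $u\in\Phi^T$ with $[u]\subseteq U$.

If $Z$ blocks $U$, then every subtree of $Z$ blocks every open subset of $U$. If $Z$ blocks $[u]$, and all levels of height at least $N$ of a pruned tree $S$ fit $(\bar X,Z,q_{30})$, then $u\notin\Phi^S$.

We measure the cost of blocking by the loss of measure that it causes, with a small extra term to break ties. Fix an effective list $x_0,x_1,\dots$ of all strings and put $v(Z)=\sum_{x_i\in Z}3^{-i-1}$. This function is computable and injective.

**Definition 2.** For a clopen set $U$, let $\mathcal C_U(\bar X)$ be the class of trees $Z$ with $Z^{(N)}\subseteq H$ and $\lambda[Z]\ge q_1$ that block both $2^\omega\setminus P_c$ and $U$. For $t\in[0,1]$, the *value* of a tree is
$$\mathrm{val}_t(Z)=1+\lambda[Z]+t\,v(Z).$$
Let $M_U(\bar X,t)$ be the maximal value on $\mathcal C_U(\bar X)$, or $0$ if this class is empty. The *cost* of $U$ is
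$$\Delta_U(\bar X,t)=M_\emptyset(\bar X,t)-M_U(\bar X,t)\ \ge\ 0.$$

The relation $Z\in\mathcal C_U(\bar X)$ is $\Pi^0_1$ in $(\bar X,Z)$, uniformly in $U$. Indeed, fitting is a clopen condition, and the relations $u\in\Phi^T$ and $[u]\cap P_c=\emptyset$ are computably enumerable. In particular, the maxima are attained. Note also that $\mathcal C_U(\bar X)=\mathcal C_\emptyset(\bar X)$ whenever $U\cap P_c=\emptyset$.

## 3 The cost of blocking

### 3.1 Small sets are cheap: the averaging technique

For an individual tuple $\bar X$, an arbitrarily small set may be impossible to block, since $\Phi$ might just copy an anchor. On average this does not matter.

**Lemma 3.** *For every setting there is a constant $L$ such that, for all clopen $U$,*
$$\iint\Delta_U(\bar X,t)\,d\bar X\,dt\ \le\ L\,\lambda(U).$$

*Proof.* Put $a(U)=\iint M_U\,d\bar X\,dt$. In the definition of $M_U$, replace the $\Pi^0_1$ relation by its $i$-th clopen approximation and $\lambda[Z]$ by $\lambda[Z^{(i)}]$. The resulting functions have uniformly computable integrals, and by compactness they decrease to $M_U$. Hence there are uniformly computable rationals $a_i(U)\le4$ that decrease to $a(U)$.

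For each $e$, put $L_e=2^{e+3}$ and enumerate an open set $V_e$ as follows. At stage $i$, unless we are waiting, look among the first $i$ clopen sets for the first $U$ that has not been listed yet and satisfies
$$a_i(U)<a_i(\emptyset)-L_e\lambda(U).$$
If there is one, list it, add it to $V_e$, and wait for a stage $i'$ with $a_{i'}(\emptyset)<a_i(\emptyset)-L_e\lambda(U)$.

The numbers $L_e\lambda(U)$ for the completed waits sum to at most $4$. There is at most one uncompleted wait, and it also has $L_e\lambda(U)\le4$. So $\lambda(V_e)\le2^{-e}$, and we can fix $e$ with $V_e\cap P_c=\emptyset$.

Every set $U$ listed for this $e$ satisfies $a(\emptyset)=a(U)\le a_i(U)$, so every wait ends. Suppose that some $U$ satisfies $a(U)<a(\emptyset)-L_e\lambda(U)$. Then $U$ is never listed, but it meets the displayed inequality at all large stages. At each large stage without waiting, we would therefore list a new set that precedes $U$. This is impossible, so $L=L_e$ works. ∎

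For a string $\rho$ and integers $j\ge1$ and $n\ge|\rho|$, let $U(\rho,j,n)$ be the random clopen set that includes each cylinder $[u]$ with $u\sqsupseteq\rho$ and $|u|=n$ independently with probability $1/j$. Its expected measure is $2^{-|\rho|}/j$. Define the *price* of $\rho$ by
$$I_\rho(\bar X,t)=\liminf_{j\to\infty}\ \liminf_{n\to\infty}\ j\cdot\mathbb E\,\Delta_{U(\rho,j,n)}(\bar X,t).$$
Lemma 3 and Fatou's lemma give $\iint I_\rho\le L2^{-|\rho|}$. Another application of Fatou's lemma shows that
$$\liminf_{l\to\infty}\ \sum_{|\rho|=l}I_\rho(\bar X,t)<\infty\tag{1}$$
for almost all $(\bar X,t)$.

**Definition 4.** A $k$-tuple $\bar X$ is *regular* if, in every setting with this $k$, statement (1) holds for almost all $t$. It is *typical* if, for each $r\ge0$, the tuple $\bar X\bar Y$ is regular for almost all $\bar Y\in(2^\omega)^r$.

There are only countably many settings. Hence Fubini's theorem shows that the empty tuple is typical, and that if $\bar X$ is typical, then so is $\bar X\bar Y$ for almost all $\bar Y$ of any given length. Typical tuples are regular, by the case $r=0$.

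### 3.2 Trees of almost maximal value

Two trees of almost maximal value could be far apart, and then it would be expensive to intersect them. The parameter $t$ lets us control this.

**Lemma 5.** *Fix a setting and a typical $\bar X$ such that $\mathcal C=\mathcal C_\emptyset(\bar X)$ is nonempty. There are $t\in[0,1]$ and $Z^*\in\mathcal C$ with the following properties, where $M=M_\emptyset(\bar X,t)$ and $\mathcal D_\varepsilon=\{Z\in\mathcal C:\mathrm{val}_t(Z)\ge M-\varepsilon\}$.*

1. *For some finite $B$, we have $\sum_{|\rho|=l}I_\rho(\bar X,t)<B$ for infinitely many $l$.*
2. *The quantity $\eta(\varepsilon)=\sup_{Z\in\mathcal D_\varepsilon}\lambda([Z^*]\setminus[Z])$ tends to $0$ with $\varepsilon$.*
3. *For every $\varepsilon>0$ there is $m$ such that $\lambda[Z^{(m)}]-\lambda[Z]<2\varepsilon$ for all $Z\in\mathcal D_\varepsilon$.*

*Proof.* Suppose that $Z$ maximizes $\mathrm{val}_t$ on $\mathcal C$ and $Z'$ maximizes $\mathrm{val}_{t'}$, where $t<t'$. Adding the two maximality inequalities gives $v(Z)\le v(Z')$. Thus the intervals spanned by the $v$-values of the maximizers have disjoint interiors for different $t$. Since $v$ is injective, the maximizer is unique for all but countably many $t$. Choose $t$ such that (1) holds and there is a unique maximizer $Z^*$. This gives the first property.

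For the second, let $Z_i\in\mathcal C$ have values tending to $M$. By upper semicontinuity, every accumulation point of this sequence is a maximizer, so $Z_i\to Z^*$. Then $v(Z_i)\to v(Z^*)$, and therefore $\lambda[Z_i]\to\lambda[Z^*]$. For each $m$, eventually $[Z_i]\subseteq[(Z^*)^{(m)}]$, so $\lambda([Z_i]\setminus[Z^*])\to0$. Together these facts give $\lambda([Z^*]\setminus[Z_i])\to0$.

For the third, the compact sets
$$\{Z\in\mathcal C:\ 1+\lambda[Z^{(m)}]+t\,v(Z)\ge M+\varepsilon\}$$
decrease with $m$ and have empty intersection. One of them is therefore empty, and its index $m$ is as required. ∎

### 3.3 Blocking all but a bounded number of nodes

We use the two-point case of Talagrand's inequality for control by several points.

**Theorem 6 (Talagrand [11, Theorem 3.1.1]).** *Let $\mu$ be a product probability measure on $\{0,1\}^\Omega$, where $\Omega$ is finite, and let $\mu(\mathcal A)>0$. Put*
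$$d(x)=\min_{y,z\in\mathcal A}|\{i\in\Omega:x_i\notin\{y_i,z_i\}\}|.$$
*Then $\mu\{x:d(x)\ge b\}\le2^{-b}\mu(\mathcal A)^{-2}$.*

**Corollary 7.** *For all $j\ge1$ and $\kappa>0$ there is an integer $\Lambda$ with the following property. Let $\Omega$ be any finite set. Suppose that a random subset of $\Omega$, containing each point independently with probability $1/j$, belongs to a family $\mathcal A$ with probability at least $\kappa$. Then some $2j$ members of $\mathcal A$, not necessarily distinct, cover all but at most $\Lambda$ points of $\Omega$.*

*Proof.* Choose an integer $b$ with $j2^{-b}\kappa^{-2}<1$. Assign each point of $\Omega$ independently and uniformly to one of $j$ parts. Each part is distributed like the random subset in the statement. By Theorem 6 and a union bound, there is a partition in which every part is covered, up to fewer than $b$ points, by two members of $\mathcal A$. Take $\Lambda=jb$. ∎

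What matters is that $\Lambda$ does not depend on $\Omega$. This allows us to block almost everything above a cheap node, with a number of exceptions that does not depend on the height.

**Proposition 8.** *In the situation of Lemma 5, suppose that $I_\rho(\bar X,t)<s$. Let $F_1,\dots,F_r\subseteq[Z^*]$ have positive measure. There are $\Lambda$ and $\beta>0$ such that, for infinitely many $n$, some finite family $\mathcal Z_n$ of trees has the following properties.*

- (a) *Every $Z\in\mathcal Z_n$ satisfies $\lambda([Z^*]\setminus[Z])\le9s$.*
- (b) *Every $Z\in\mathcal Z_n$ blocks $[u]$ for all but at most $\Lambda$ strings $u\sqsupseteq\rho$ of length $n$.*
- (c) *If $Y_i\in F_i$ are drawn independently and uniformly, then with probability at least $\beta$ some $Z\in\mathcal Z_n$ has all of $Y_1,\dots,Y_r$ as paths.*

*Proof.* There are arbitrarily large $j$ such that
$$j\cdot\mathbb E\,\Delta_{U(\rho,j,n)}<s\quad\text{for infinitely many }n.\tag{2}$$
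Fix one for which $\varepsilon=2s/j$ satisfies $\varepsilon<1$, $\eta(\varepsilon)\le s$, and $\eta(\varepsilon)\le\lambda(F_i)/2$ for all $i$. Let $m$ be given by the third part of Lemma 5. Put $\beta=2^{-r-2}$ and $\kappa=\beta\,2^{-2^m}$, and take $\Lambda$ from Corollary 7. None of these numbers depends on $n$.

Now fix $n$ as in (2). Call a possible outcome $U$ of $U(\rho,j,n)$ *cheap* if $\Delta_U\le\varepsilon$. By Markov's inequality, this has probability at least $1/2$. Since $M\ge1>\varepsilon$, for every cheap $U$ we can choose a tree $Z_U\in\mathcal D_\varepsilon$ that blocks $U$.

Let $\mathcal Z_n$ consist of all intersections $Z=Z_{U_1}\cap\dots\cap Z_{U_{2j}}$ such that

- the sets $U_i$ are cheap;
- the trees $Z_{U_i}$ have a common level $G$ of height $m$;
- the sets $U_i$ together contain all but at most $\Lambda$ of the cylinders $[u]$ with $u\sqsupseteq\rho$ and $|u|=n$.

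Property (b) is immediate. For (a), since $[Z_{U_i}]\subseteq[G]$ for all $i$, we have
$$\lambda([Z^*]\setminus[Z])\le\lambda([Z^*]\setminus[G])+\sum_{i=1}^{2j}\lambda([G]\setminus[Z_{U_i}])\le\eta(\varepsilon)+4j\varepsilon\le9s.$$

For (c), say that $U$ *accepts* $\bar Y$ if $U$ is cheap and all $Y_i$ are paths of $Z_U$. Each cheap $U$ accepts $\bar Y$ with probability at least $2^{-r}$, because $\eta(\varepsilon)\le\lambda(F_i)/2$. So for independent $U$ and $\bar Y$, acceptance has probability at least $2\beta$. Consequently, with probability at least $\beta$, the tuple $\bar Y$ is such that a random $U$ accepts it with probability at least $\beta$.

Fix such a $\bar Y$. There are $2^{2^m}$ levels of height $m$. Hence, for one level $G$, the family of all $U$ that accept $\bar Y$ and satisfy $Z_U^{(m)}=G$ has probability at least $\kappa$. Corollary 7, applied to this family, yields a member of $\mathcal Z_n$ that has all $Y_i$ as paths. ∎

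## 4 Building trees of positive measure

We can now prove the two main results. In both, the closed set $Q$ need not be effective. Taking $Q=P_1$ gives trees of bounded randomness deficiency.

**Theorem 9.** *Let $Q\subseteq2^\omega$ be closed, and let $0<q<\lambda(Q)$. There is a pruned tree $S$ with $[S]\subseteq Q$ and $\lambda[S]\ge q$ that computes no perfect pathwise-random tree.*

A function $h$ is a *splitting modulus* of a perfect tree $R$ if every $u\in R$ has two distinct extensions of length $h(|u|)$ in $R$.

**Theorem 10.** *Let $Q$ and $q$ be as above, and let $\mathcal H$ be a countable set of functions from $\mathbb N$ to $\mathbb N$. There is a thick tree $S$ with $[S]\subseteq Q$ and $\lambda[S]\ge q$ that computes no perfect pathwise-random tree with a splitting modulus in $\mathcal H$.*

For both theorems, it suffices to consider trees whose paths lie in a single class $P_c$. Indeed, let $R$ be perfect and pathwise-random. By the Baire category theorem, there are $\sigma\in R$ and $c$ with $[R]\cap[\sigma]\subseteq P_c$. The nodes of $R$ comparable with $\sigma$ form a perfect tree computable from $R$. If $R$ has modulus $h$, this tree has modulus $l\mapsto h(\max(l,|\sigma|))$, and we may assume that $\mathcal H$ is closed under such modifications.

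### 4.1 Conditions and the basic dichotomy

**Definition 11.** A *condition* is a tuple $p=(d,A,\bar X,q)$, where $d\in\mathbb N$, the tree $A$ is thick, $\bar X$ is typical, and $q<\lambda[A]$. Let $S_p$ be the union of $A$ and the set of prefixes of the anchors $\bar X$.

A condition $p'=(d',A',\bar X',q')$ *extends* $p$ if $d'\ge d$, $q'\ge q$, $A'\subseteq A$, the tuple $\bar X'$ arises from $\bar X$ by appending finitely many paths of $A$, and $S_{p'}^{(d)}=S_p^{(d)}$.

Given a chain of successive extensions in which $d$ tends to infinity, let $S$ be the intersection of the trees $S_p$. Each level of $S$ is the corresponding level of $S_p$ for all late $p$. Thus $S$ is pruned. Moreover, for each $p=(d,A,\bar X,q)$ in the chain and each $m$,
$$S^{(d)}=S_p^{(d)},\qquad\bar X\upharpoonright m\subseteq S^{(m)}\subseteq A\cup(\bar X\upharpoonright m),\qquad\lambda[S^{(m)}]>q.\tag{3}$$
We say that $p$ *forces* a statement if it holds for the tree $S$ of every such chain through $p$.

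Suppose we are given a condition $p=(d,A,\bar X,q)$, a functional $\Phi$ and a constant $c$. Choose any rational $s>0$ with
$$31s<\lambda[A]-q\qquad\text{and}\qquad31s<\lambda([A]\cap[x])\ \text{ for all }x\in A^{(d)}.$$
Then choose $N\ge d$ such that $H=S_p^{(N)}$ satisfies $\lambda[H]<\lambda[A]+s$. With $k$ the number of anchors, this determines a setting.

Call $\lambda([H]\setminus F)$ the *deficit* of a set $F$. The deficit of a tree or a level is that of the associated set of sequences. Deficits are subadditive under intersection, and $A$ has deficit less than $s$.

By the choice of $s$, we have $q_{30}>q$, and every thick tree $A'\subseteq A$ of deficit less than $31s$ has measure greater than $q$ and contains $A^{(d)}$. This is why all the conditions defined below extend $p$.

**Lemma 12.** *In this situation, at least one of the following holds.*

- (I) *Some extension of $p$, with the same anchors and with a thick tree of deficit less than $31s$, forces that $\Phi^S$ is not a perfect tree with all its paths in $P_c$.*
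- (II) *There are a thick tree $A_1\subseteq A$, a height $m\ge N$, a string $\rho\in\Phi^T$, where $T=A_1^{(m)}\cup(\bar X\upharpoonright m)$, and numbers $\Lambda$ and $\beta>0$ with the following property. For infinitely many $n$, there is a finite family $\mathcal Z_n$ that satisfies (b) and (c) of Proposition 8 for the sets $[A_1]\cap[x]$ with $x\in A_1^{(m)}$, and such that $[A_1]\cap[Z]$ has deficit less than $14s$ for all $Z\in\mathcal Z_n$.*

*Proof.* Suppose first that $A$ does not block $2^\omega\setminus P_c$. Take a level $T$, of height $m$, that fits $(\bar X,A,q_{30})$, and a string $u\in\Phi^T$ with $[u]\cap P_c=\emptyset$. The tree $A'=([A]\cap[T])^+$ has deficit less than $31s$. The condition $(m,A',\bar X,q)$ forces $S^{(m)}=T$, and hence $u\in\Phi^S$. So (I) holds.

Otherwise $A\in\mathcal C_\emptyset(\bar X)$, and Lemma 5 provides $t$, $Z^*$ and $B$. Let $\mathcal L$ be the infinite set of lengths in its first part. The tree $A_0=([A]\cap[Z^*])^+$ has deficit less than $2s$. Ask whether there is a level $T$ fitting $(\bar X,A_0,q_3)$ such that $\Phi^T$ contains more than $B/s$ strings of one length $l\in\mathcal L$.

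If not, then by (3) the condition $(d,A_0,\bar X,q_3)$ forces that $\Phi^S$ has at most $B/s$ strings of each length in $\mathcal L$. The size of the levels of a perfect tree tends to infinity, so (I) holds.

If so, one of these strings $\rho$ satisfies $I_\rho(\bar X,t)<s$. Let $m$ be the height of $T$ and put $A_1=([A_0]\cap[T])^+$. This tree has deficit less than $5s$, its paths lie in $[Z^*]$, and $T=A_1^{(m)}\cup(\bar X\upharpoonright m)$. Proposition 8 now gives (II). ∎

### 4.2 The class Pos: isolating a path

*Proof (of Theorem 9).* Start with the condition $(0,Q^+,\emptyset,q)$. We treat the pairs $(\Phi,c)$ one by one, increasing $d$ by one after each step. By (3), the resulting tree $S$ is pruned, has measure at least $q$, and has its paths in $Q$. It suffices to show that every condition has an extension forcing that $\Phi^S$ is not a perfect tree with paths in $P_c$. We apply Lemma 12, and may assume that (II) holds.

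We first choose new anchors. Draw a tuple $\bar Y$ with one entry from each set $[A_1]\cap[x]$, for $x\in A_1^{(m)}$. The event in (c) has probability at least $\beta$ for infinitely many $n$. So with probability at least $\beta$, it occurs for infinitely many $n$. Fix such a $\bar Y$ for which $\bar X\bar Y$ is typical. For each of these $n$, choose $Z_n\in\mathcal Z_n$ having all entries of $\bar Y$ as paths.

Pass to a subsequence along which
$$\nu(x)=\lim_n\lambda([A_1]\cap[Z_n]\cap[x])$$
exists for every string $x$. These numbers define a measure $\nu\le\lambda$ of total mass at least $\lambda[H]-14s$. It is concentrated on the paths of the tree
$$A_2=\{x:\nu(x)>0\}.$$
Hence $A_2$ is a thick subtree of $A_1$ of deficit at most $14s$. There are two cases.

*Case 1: there is no level $T'$ fitting $(\bar X\bar Y,A_2,q_{15})$ such that $\Phi^{T'}$ contains $\Lambda+1$ extensions of $\rho$ of the same length.*

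Take the condition $(m,A_2,\bar X\bar Y,q_{15})$. Every string of $T$ is a prefix of one of its anchors, so it forces $S^{(m)}=T$ and $\rho\in\Phi^S$. By (3), it also forces that $\Phi^S$ contains at most $\Lambda$ extensions of $\rho$ of each length. Thus $\Phi^S$ is not a perfect tree.

*Case 2: there is such a level $T'$.*

Let $m'$ be its height and $l$ the length of the $\Lambda+1$ strings. By the definition of $A_2$, we can choose $n\ge l$ in our subsequence such that
$$\lambda([A_1]\cap[Z_n]\cap[x])>0\qquad\text{for all }x\in T'\cap A_2.$$
Put $A_3=([A_1]\cap[Z_n]\cap[T'])^+$. Its deficit is less than $14s+15s$, so $(m',A_3,\bar X\bar Y,q_{30})$ is a condition. Every string of $T'$ belongs to $A_3$ or is a prefix of an anchor. The condition therefore forces $S^{(m')}=T'$, and $\Phi^S$ contains $\Lambda+1$ extensions of $\rho$ of length $l$.

On the other hand, $A_3\subseteq Z_n$, and the new anchors $\bar Y$ are paths of $Z_n$. By (3), all levels of $S$ of height at least $N$ fit $(\bar X,Z_n,q_{30})$. By (b), $\Phi^S$ contains at most $\Lambda$ extensions of $\rho$ of length $n$. Since $n\ge l$, the set $\Phi^S$ is not a pruned tree, and so not a perfect one. ∎

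### 4.3 Perfect trees that cannot be densified

If we only have to defeat a given splitting modulus, a single height $n$ is enough and no anchors are needed.

*Proof (of Theorem 10).* Start again with $(0,Q^+,\emptyset,q)$. Treat the triples $(\Phi,c,h)$ with $h\in\mathcal H$ one by one, keeping the tuple of anchors empty and increasing $d$ after each step. In case (I) of Lemma 12, take the extension given there.

In case (II), let $l$ be the result of applying $h$ to $|\rho|$ a total of $\Lambda$ times, and take $n\ge l$ for which $\mathcal Z_n$ exists. Since $\mathcal Z_n$ is finite, (c) gives a single $Z\in\mathcal Z_n$ that contains the random tuple with positive probability. Thus $\lambda([A_1]\cap[Z]\cap[x])>0$ for every $x\in T$. The condition
$$(m,\ ([A_1]\cap[Z])^+,\ \emptyset,\ q_{30})$$
forces that $\Phi^S$ contains $\rho$ and at most $\Lambda$ of its extensions of length $n$. A perfect tree with modulus $h$ that contains $\rho$ has at least $2^\Lambda>\Lambda$ such extensions. So the triple is defeated.

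It remains to make $S$ thick. Step $i$ removes measure less than $31s$, and $s$ may be chosen as small as we like. Let $\gamma_i>0$ be the least of the numbers $\lambda([A]\cap[x])$, where $(d,A,\emptyset,q')$ ranges over the conditions built so far and $x\in A^{(d)}$. At step $i$, require $31s<2^{-i-2}\gamma_i$. Then each such $x$ retains at least half of its measure in $[S]$. Every node of $S$ is a prefix of such an $x$, so $S$ is thick. ∎

We finish by deriving the classification announced in the introduction.

**Theorem 13.** *The following statements hold.*

1. $\mathbf{Pos}\not\subseteq\mathbf{Perf}$. *In particular, $\mathbf{Perf}\subsetneq\mathbf{Inf}$.*
2. *Some oracle in $\mathbf{PosPerf}$ computes no perfect pathwise-random tree with a computable splitting modulus.*

*Consequently, the only inclusions among the five classes are those in Figure 2 and those that follow from them by transitivity.*

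*Proof.* List the computable trees of positive measure as $W_0,W_1,\dots$. By the Lebesgue density theorem, choose strings $\sigma_e$ such that $[W_e]$ has relative measure greater than $1-2^{-e-2}$ in $[\sigma_e]$. Split each sequence $X$ effectively into infinitely many columns $X^{[e]}$, and put
$$Q=\{X:\ \sigma_eX^{[e]}\in[W_e]\text{ for all }e\}.$$
This closed set has measure at least $1/2$.

Let $S$ be a pruned tree of positive measure with $[S]\subseteq Q$. The prefixes of the sequences $\sigma_eX^{[e]}$, for $X\in[S]$, form a pruned subtree of $W_e$. It is computable from $S$ because $S$ is pruned, and its measure is at least $2^{-|\sigma_e|}\lambda[S]$. If $S$ is thick, the same estimate applied above each node of $S$ shows that this subtree is thick.

Thus the tree from Theorem 9 belongs to $\mathbf{Pos}$. It does not belong to $\mathbf{Perf}$, because $P_1$ is the set of paths of a computable tree of positive measure. This proves the first statement. The tree from Theorem 10, with $\mathcal H$ the set of computable functions, proves the second. The last assertion follows from the first statement together with the results $\mathbf{Perf}\not\subseteq\mathbf{Pos}$ and $\mathbf{Path}\not\subseteq\mathbf{Inf}$ of [1]. ∎

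$$
\mathbf{PosPerf}\ \subsetneq\ \left\{\begin{array}{c}\mathbf{Perf}\\ \mathbf{Pos}\end{array}\right\}\ \subsetneq\ \mathbf{Inf}\ \subsetneq\ \mathbf{Path}
$$

*Fig. 2. The complete picture. The two classes in braces are incomparable.*
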